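# Selection and Its Failure in the Simultaneous Small Noise Limit of Slow-Fast Diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X^\varepsilon$ be the slow component of
$$dX^\varepsilon_t=b(X^\varepsilon_t,Y^\varepsilon_t)\,dt+\varepsilon^\alpha dB_t,\qquad dY^\varepsilon_t=-\varepsilon^{-1}\nabla_yU(X^\varepsilon_t,Y^\varepsilon_t)\,dt+\varepsilon^{-1/2}s(\varepsilon)\,dW_t$$
on $\mathbb R^d\times\mathbb R^m$, where $\alpha>0$ and $s(\varepsilon)\to0$ sufficiently slowly. We show that the noise generically selects a limiting trajectory if and only if $d\le2$. For generic smooth coefficients, $X^\varepsilon$ converges from every initial point when $d=1$ and from almost every initial point when $d=2$. An explicit rule identifies the limit among the Filippov solutions. For $d\ge3$, convergence fails on an open set of coefficients and initial points. For $d=3$ it can fail robustly from every initial point, and for the invariant measures as well.

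## 1 Introduction

We ask whether vanishing noise selects a trajectory for the slow component of
$$dX^\varepsilon_t=b(X^\varepsilon_t,Y^\varepsilon_t)\,dt+\varepsilon^\alpha dB_t,\tag{1}$$
$$dY^\varepsilon_t=-\frac1\varepsilon\nabla_yU(X^\varepsilon_t,Y^\varepsilon_t)\,dt+\frac{s(\varepsilon)}{\sqrt\varepsilon}\,dW_t.\tag{2}$$
Here $B$ and $W$ are independent Brownian motions on $\mathbb R^d$ and $\mathbb R^m$, and the initial point is $(x_0,y_0)$. If $s(\varepsilon)\to0$ slowly, the fast process concentrates on the global minima of $U(X^\varepsilon_t,\cdot)$. The averaged drift jumps where two minima exchange their order, so the averaged equation may have many solutions.

Athreya, Borkar, Kumar and Sundaresan [2] introduced this limit. Their motivation was Kolmogorov's proposal to identify physical solutions by small noise (see [7]). For $\alpha<1$ they described subsequential limits as solutions of a differential equation with a measurable right-hand side. They obtained convergence when the averaged drift is Lipschitz. Related averaging problems with several invariant measures are studied in [9, 12].

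We determine the dimensions in which the limit generically exists (Theorems 1.3 and 1.4). We also remove the restriction $\alpha<1$. The Filippov characterization stated in [2, Theorem 1.6] needs an additional hypothesis. Example 1 is a counterexample to it, and Theorem 1.2 proves it for generic $U$.

With a single time scale, selection in dimension one goes back to Bafico and Baldi [3], and limit points are Filippov solutions by [4]. Non-selection is known for specially constructed Hölder drifts [5, 10], and non-convergence of Gibbs measures for specially constructed interactions [20]. In Theorem 1.4 the coefficients are smooth, and non-convergence survives every small perturbation of $b$ and $U$.

The proofs rest on one observation: near a tie between wells, the Gibbs weights of the wells follow the *replicator equation* of evolutionary game theory. Several earlier ideas enter its use.

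- Rescaling near intersecting discontinuities is the method of hidden dynamics, which Guglielmi and Hairer [14] developed for bilinear regularizations. For limits of exponential weights, see [17].
- The decisive planar phase portrait is one of Zeeman's [21].
- The relation between replicator orbits and piecewise linear spirals comes from [11, 16].
- Drivas and Mailybaev [6] showed that an outgoing spiral makes a deterministic regularization of a homogeneous singularity depend on the subsequence.

### 1.1 Main Result

Write $C_b^\infty$ for the Fréchet space of smooth functions that are bounded together with all their derivatives, and $\mathrm{co}$ for the convex hull. Fix a smooth $U_\infty:\mathbb R^m\to\mathbb R$ whose least Hessian eigenvalue tends to infinity as $|y|\to\infty$, for example $(|y|^2-1)^2$. Throughout, $\alpha>0$ and we assume the following.

**(B1)** $b\in C_b^\infty(\mathbb R^{d+m};\mathbb R^d)$.

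**(U1)** $U\in U_\infty+C_b^\infty(\mathbb R^{d+m})$.

As in [2], we measure the nonconvexity of $U$ by
$$g(r)=\sup_{x,\ |y-y'|=r}-\frac1r\langle\nabla_yU(x,y)-\nabla_yU(x,y'),y-y'\rangle,\qquad\Gamma=\int_0^\infty g^+(r)\,dr .$$
By (U1), $g$ is continuous and $g(r)\le\min(Cr,C-r)$. Hence $\Gamma<\infty$.

**(S1)** $s(\varepsilon)>0$, $s(\varepsilon)\to0$, and $\liminf_{\varepsilon\to0}s(\varepsilon)^2\log(1/\varepsilon)>2\Gamma$.

**Remark 1.1.** Assumption (S1) is weaker than its counterpart in [2], where the constant exceeds $4\Gamma/(1-\alpha)$. We do not claim that $2\Gamma$ is optimal.

Put $M(x)=\arg\min U(x,\cdot)$, and consider the differential inclusion
$$\dot x\in F(x):=\mathrm{co}\{b(x,y):y\in M(x)\}.\tag{3}$$
The next two conditions hold for a residual set of $U$ (Appendix A).

**(G1)** For each $x$, the family $(\nabla_xU(x,y))_{y\in M(x)}$ is affinely independent.

**(G2)** If $d=1$, all global minima are nondegenerate. If $d=2$, this holds except at a closed discrete set of *end points*. At an end point $M(x)$ is a singleton, and a smooth fibre-preserving change of local coordinates gives
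$$U=y_1^4+x_1y_1^2+x_2y_1+\sum_{k>1}y_k^2+c(x).$$

Under (G1), $M(x)$ is a singleton $\{y(x)\}$ wherever the Lipschitz function $\min_yU(x,y)$ is differentiable. Thus $h(x)=b(x,y(x))$ is defined almost everywhere. A *Filippov solution* of $\dot x=h(x)$ is an absolutely continuous solution of
$$\dot x\in\bigcap_{\delta>0}\ \bigcap_{\mathrm{Leb}(Z)=0}\overline{\mathrm{co}}\;h(B(x,\delta)\setminus Z).$$

**Theorem 1.2.** *For every $d$ and $T$, the laws of $X^\varepsilon$ on $C([0,T];\mathbb R^d)$ are tight as $\varepsilon\to0$, and every limit point is carried by solutions of (3). Under (G1), these are exactly the Filippov solutions of $\dot x=h(x)$.*

Suppose that the points of $M(z)$ are nondegenerate. They continue to local minima $y_i(x)$ for $x$ near $z$. Define
$$u_i(x)=-U(x,y_i(x)),\qquad b_i(x)=b(x,y_i(x)),\qquad w_i(x)=\big(\det D^2_yU(x,y_i(x))\big)^{-1/2},$$
and the matrix $A(x)$ with entries
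$$a_{ij}=\langle\nabla u_i-\nabla u_j,\,b_j\rangle .$$

Let $d=2$ and assume (G1) and (G2). Apart from the end points, the plane consists of *regions*, smooth *edges* and isolated *triple points*, where $M(x)$ has one, two and three elements respectively. A point of the edge $ij$ is:

- *attracting* if $a_{ij},a_{ji}>0$, and *repelling* if both are negative;
- *crossing* if $a_{ij}a_{ji}<0$;
- a *tangency point* if $a_{ij}a_{ji}=0$.

On an attracting or repelling edge, (3) allows *sliding* with velocity $(a_{ij}b_i+a_{ji}b_j)/(a_{ij}+a_{ji})$. At a triple point put
$$q_i=a_{ij}a_{jk}+a_{ik}a_{kj}-a_{jk}a_{kj},\qquad\{i,j,k\}=\{1,2,3\}.$$

**Theorem 1.3 (Selection).** *Let $d\le2$, and let $U$ satisfy (G1) and (G2). The following holds for a residual set of $b$. For every $x_0$ if $d=1$, and for almost every $x_0$ if $d=2$, there is a Filippov solution $x(\cdot)$ such that*
$$\sup_{t\le T}|X^\varepsilon_t-x(t)|\to0\quad\text{in probability}$$
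*for all $T,\alpha,y_0$ and all $s$ satisfying (S1).*

*For $d=2$, it is the only Filippov solution from $x_0$ that obeys the following rule at each triple point it reaches. If $q_1,q_2,q_3$ and $\det A$ are all positive, it stays there forever. Otherwise it leaves immediately, along the unique region or attracting edge that carries an outgoing solution.*

**Theorem 1.4 (Robust failure of selection).** *For every $d\ge3$ and $m\ge1$ there is a nonempty open set $\mathcal O$ of pairs $(b,U)$ with the following properties. In each statement, $s$ is any continuous function satisfying (S1).*

*(a) Let $d=3$. For every $(b,U)\in\mathcal O$, every $\alpha>0$ and every initial point, $X^\varepsilon$ does not converge in law on $C([0,T];\mathbb R^3)$ when $T$ is large enough.*

*(b) Let $d=3$. For some $L>0$, the set $\mathcal O$ contains pairs that are $L$-periodic in $x_3$. For every such pair, (1)–(2) has a unique invariant probability measure $\pi^\varepsilon$ on $\mathbb R^2\times(\mathbb R/L\mathbb Z)\times\mathbb R^m$. These measures are tight but do not converge as $\varepsilon\to0$.*

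*(c) Let $d\ge4$. For every $(b,U)\in\mathcal O$ and $\alpha>0$, the conclusion of (a) holds for all $x_0$ in a nonempty open set that does not depend on $s$.*

**Future Directions:** The gradient structure of (2) enters through Laplace's formula. We do not treat general non-reversible fast motions. It would also be interesting to know whether, for $d\ge3$, averaging over $\log s$ generically restores convergence.

### 1.2 Examples

**Example 1 (A limit that is not a Filippov solution).** Let $d=m=1$ and
$$U(x,y)=(y^2-1)^2+\frac{x^2}{1+x^2}(1+y)^2e^{-y^2}.$$
Let $b$ depend only on $y$, with $b(-1)=1$ and $b(1)=-3$. Then $M(x)=\{-1\}$ for $x\ne0$. The hypotheses of [2, Theorem 1.6] hold for $\alpha<1$ and slowly decaying $s$. Since $h=1$ almost everywhere, the only Filippov solution is $x_0+t$.

At $x=0$, however, the Gibbs average of $b$ tends to $-1$. The approximating paths of Proposition 2.1 therefore cannot cross $0$ from the left. For every $x_0<0$, the limit of $X^\varepsilon_t$ is $\min(x_0+t,0)$. The null set discarded in Filippov's construction traps the process.

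**Example 2 (Selection from a continuum of solutions).** At a triple point $z$ in the plane, choose the vectors $b_j(z)$ so that
$$A(z)=\begin{pmatrix}0&1&-1\\1&0&-\kappa\\-1&3&0\end{pmatrix},\qquad\kappa>2 .$$
Then $q=(2\kappa-3,\kappa-2,1)$ and $\det A=\kappa-3$. An open set of initial points slides into $z$ along the edge $12$. A Filippov solution can wait at $z$ for any length of time, and then leave through region $3$ or along the edge $13$.

By Proposition 2.3, the limit leaves at once through region $3$ if $\kappa<3$. If $\kappa>3$ it stays at $z$ forever, although $z$ is unstable for (3).

**Layout of the paper:** Section 2 states four propositions and deduces the theorems. Sections 3–6 prove the propositions. Appendix A contains the genericity arguments.

**Convention on constants:** The letters $c,C$ denote positive constants, independent of $\varepsilon$, that may change from line to line. The constants $c_0,c_1$ are fixed by the proposition in use. We write $f\asymp g$ if $cg\le f\le Cg$.

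## 2 Proof of Theorems 1.2, 1.3 and 1.4

Set $\theta=s(\varepsilon)^2/2$ and
$$\nu^{\theta,x}(dy)=\frac{e^{-U(x,y)/\theta}\,dy}{\int e^{-U(x,y')/\theta}\,dy'},\qquad h_\theta(x)=\int b(x,y)\,\nu^{\theta,x}(dy).$$
Differentiating shows that $h_\theta$ has Lipschitz constant at most $C/\theta$. A *$\theta$-path* is a $C^1$ path with $|\dot x-h_\theta(x)|\le\theta$. Any $\theta$-path on $[0,T]$ extends to one on $[0,\infty)$. The first proposition reduces our questions to questions about such paths.

**Proposition 2.1 (Averaging).** *Let $\gamma=\min(\alpha,1/12)$ and $\bar X_t=X^\varepsilon_0+\int_0^th_\theta(X^\varepsilon_v)\,dv$.*

*(a) For small $\varepsilon$, $\mathbb E\sup_{t\le T}|X^\varepsilon_t-\bar X_t|\le C\varepsilon^\gamma$. With probability tending to one, $\sup_{t\le T}|X^\varepsilon_t-\bar X_t|\le\varepsilon^{\gamma/2}$ and $\bar X$ is a $\theta$-path on $[0,T]$. Random initial data with $\mathbb E|Y^\varepsilon_0|^2\le C$ are allowed.*

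*(b) Every locally uniform limit of $\theta$-paths, as $\theta\to0$, solves (3).*

For a vector $\xi$, taken modulo multiples of $\mathbf 1=(1,\dots,1)$, put $p_i(\xi)=e^{\xi_i}/\sum_je^{\xi_j}$. The equation
$$\dot\xi=Ap(\xi)\tag{4}$$
is the replicator equation $\dot p_i=p_i\big((Ap)_i-\langle p,Ap\rangle\big)$ on the open simplex. A *$\delta$-orbit* of $A$ is a $C^1$ path with $|\dot\xi-Ap(\xi)|\le\delta$.

Near a point $z$ whose global minima are nondegenerate, Laplace's formula gives
$$h_\theta(x)=\frac{\sum_iw_i(x)e^{u_i(x)/\theta}b_i(x)}{\sum_iw_i(x)e^{u_i(x)/\theta}}+O(\theta).\tag{5}$$
Hence, along a $\theta$-path, $\xi_i(\tau)=u_i(x(\theta\tau))/\theta+\log w_i(z)$ satisfies
$$\dot\xi=A(z)p(\xi)+O(\theta+|x-z|).\tag{6}$$

We next show that a path sliding into a tie forgets its past. Split the indices into a set $I$ and one further index $k$, and fix $i_0\in I$. Assume:

**(E)** The replicator equation has a rest point $P$ with support $I$, and $(AP)_k>(AP)_{i_0}$. For some numbers $\mu_j>0$, the quadratic form of $(a_{ij}\mu_j)_{i,j\in I}$ is negative definite on vectors with zero sum.

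**Proposition 2.2 (Entrance).** *Under (E), equation (4) has a solution $\xi^u$ with $p(\xi^u(\tau))\to P$ as $\tau\to-\infty$, unique up to a time shift. There are $c_0,c_1>0$ such that, for every open set $V$ meeting this orbit, the following holds for small $\delta$. If a $\delta$-orbit satisfies*
$$r:=\xi_{i_0}(0)-\xi_k(0)\ge1/\delta,\qquad\max_{i,j\in I}|\xi_i(0)-\xi_j(0)|\le c_0r,\tag{7}$$
*and is defined on $[0,c_1r]$, then it enters $V$ during that interval.*

**Proposition 2.3 (Triple points).** *Let $d=2$, and let $z$ be a triple point at which $a_{ij}$ for $i\ne j$, the $q_i$ and $\det A$ are all nonzero. Suppose that a limit of $\theta$-paths reaches $z$, either along an attracting edge or through an infinite sequence of crossings. Then it obeys the rule of Theorem 1.3 at $z$, and the exit named in that rule is well defined.*

For the last proposition, index four wells by $0,1,2,3$ and put
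$$A^0=\begin{pmatrix}0&-30&1&-4\\30&0&-3&2\\0&2&0&-3\\-5&-3&2&0\end{pmatrix},\qquad\omega=(\xi_1-\xi_2,\ \xi_1-\xi_3),\qquad N=\xi_1+5\xi_3-6\xi_0 .$$
In the coordinates $(\omega,N)$, the columns of $A^0$ are
$$v_0=(30,35,5),\quad v_1=(-2,3,165),\quad v_2=(-3,-5,1),\quad v_3=(5,2,26).$$
In particular, $\dot N\ge1/2$ along $\delta$-orbits of $A^0$ when $\delta$ is small. Let $H=\{\xi_1=\xi_3>\xi_2\}$, and call $\xi_1-\xi_2$ the *radius* of a point of $H$. For a matrix with zero diagonal, put
$$\varrho(A)=\frac{|a_{12}a_{23}a_{31}|}{a_{21}a_{32}a_{13}},\qquad\text{so that }\ \varrho(A^0)=\frac{27}8.$$

**Proposition 2.4 (An outgoing spiral).** *There are constants $c_0,c_1,C$ and points $\xi_*\in H$ of arbitrarily large radius $\rho_*$, for each of which the following holds when $\delta$ is small. Let $\xi$ be a $\delta$-orbit of $A^0$ that satisfies (7) with $I=\{0,1,2\}$, $i_0=1$, $k=3$, and is defined at least on $[0,c_1r]$.*

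*(a) At some time $\tau_0\le c_1r$, it crosses $H$ within distance $1$ of $\xi_*$. Afterwards $\omega$ winds around the origin, with $|\omega(\tau)|\asymp\rho_*+\tau-\tau_0$. Each turn ends with a crossing of $H$, at a time $\tau_n$ and radius $\rho_n$, and $3\le\rho_{n+1}/\rho_n\le4$. After $\tau_0$, the difference $\xi_1-\xi_3$ increases at rate at least $1$ wherever $\min(\xi_1,\xi_3)-\xi_2\ge C$.*

*(b) Suppose that on $[\tau_n,\tau_{n+1}]$ it is also a $\delta'$-orbit of a matrix $A$ with zero diagonal and $|A-A^0|\le\delta$. Then*
$$|\rho_{n+1}-\varrho(A)\rho_n|\le C(1+\delta'\rho_n).$$

*Proof of Theorem 1.2.* The paths $\bar X$ are uniformly Lipschitz, so the first assertion follows from Proposition 2.1. Since $M$ is upper semicontinuous, the Filippov set at $x$ is contained in $F(x)$.

Conversely, let $y\in M(x)$. By (G1), there is a nonempty open set of vectors $e$ such that
$$\langle\nabla_xU(x,y')-\nabla_xU(x,y),e\rangle>c\quad\text{for all }y'\in M(x)\setminus\{y\}.$$
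We may take this set bounded. Taylor's formula in $x$ shows that $M(x+te)$ shrinks to $\{y\}$ as $t\downarrow0$, uniformly in $e$. Thus every neighbourhood of $x$ contains sets of positive measure on which $h$ is arbitrarily close to $b(x,y)$. So $b(x,y)$ belongs to the Filippov set. ∎

*Proof of Theorem 1.3.* By Proposition 2.1 and compactness, it suffices to show that all limits of $\theta$-paths from $x_0$ coincide.

Let $d=1$. For a residual set of $b$, the numbers $b_1$, $b_2$ and $w_1b_1+w_2b_2$ are nonzero at each of the isolated ties. Solutions of (3) are then forward unique except at repelling ties, which cannot be reached from elsewhere. If $x_0$ is a repelling tie, then (6) gives, for $\zeta=\xi_1-\xi_2$,
$$\dot\zeta=a_{12}p_2-a_{21}p_1+O(\theta+|x-x_0|).$$
The main term is increasing in $\zeta$. Its initial value is nonzero and independent of $\theta$. So $\zeta$ moves in a fixed direction, with speed bounded below, while $x$ is near $x_0$. All limits therefore leave $x_0$ immediately, on the same side.

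Let $d=2$. Call tangency points and triple points *special*. A *transit arc* is a nonconstant solution of (3) on a compact interval whose interior lies in the regions, apart from finitely many passages through crossing points or end points.

Take $b$ as in Lemma A.1. At most three backward solution germs enter the regions from a special point, and each has a unique maximal continuation by transit arcs. So the starting points of transit arcs that end at special points lie on countably many Lipschitz curves. Take $x_0$ in a region and off these curves.

Let $\mathcal N$ be the closed set consisting of the triple points and the edge points with $a_{ij},a_{ji}\le0$. Off $\mathcal N$, solutions of (3) are forward unique. At end points this is Lemma A.1(b). At edge points it is Filippov's theorem [8, §10, Theorem 2]: forward uniqueness holds at a smooth interface between smooth fields if at least one of them points strictly towards the interface.

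Hence all limits agree until the first time $t_1$ at which they reach $\mathcal N$. We claim that Proposition 2.3 applies at $t_1$. Let $t'$ be the supremum of the earlier times at which $x(t)$ is an edge point with $a_{ij},a_{ji}\ge0$. If there are none, let $t'$ be the initial time.

If $t'=t_1$, then $x(t_1)$ is a triple point, because $a_{ij}$ and $a_{ji}$ never vanish together. Solutions cannot leave an attracting edge at an interior point, so $x$ arrives by sliding.

If $t'<t_1$, then $x(t')$ is either $x_0$ or a special point. On $(t',t_1)$ the path meets only regions, crossing points and end points, and it leaves the regions only at isolated times. These times cannot accumulate at an edge point, because all crossings near such a point have the same direction.

Suppose that there are finitely many of these times. Then $x|_{[t',t_1]}$ is a transit arc. A repelling point cannot be reached from a region, so the arc ends at a special point. This contradicts either the choice of $x_0$ or Lemma A.1(c). Thus $x(t_1)$ is a triple point reached through infinitely many crossings, and the claim is proved.

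By Proposition 2.3, all limits either stay at $x(t_1)$ forever or leave at once along the same region or attracting edge. In the second case, repeat the argument with initial time $t_1$. Bounded sets contain finitely many triple points, and each departure leaves a fixed neighbourhood of the point. So finitely many steps cover $[0,T]$. The same induction shows that the rule determines the solution. ∎

*Proof of Theorem 1.4.* Let $d=3$ until Step 5. Write $x=(x',x_3)$ with $x'\in\mathbb R^2$.

*Step 1: the model.* Define
$$u^0_0=-(5x_2+x_3)/6,\qquad u^0_1=0,\qquad u^0_2=-x_1,\qquad u^0_3=-x_2 .$$
Then $\langle\nabla u_i^0-\nabla u_j^0,v_j\rangle=a^0_{ij}$. At $x_*=(0,1,-5)$ we have $u^0_0=u^0_1=u^0_2=u^0_3+1$.

Choose a cylinder $J=\{|x'|\le M_1,\ -5\le x_3\le M_2\}$ with the following property. A path that enters near $x_*$, with speed at most $200$ and $\dot x_3\ge1/2$, stays in $J$ for time at least $2c_1+1$ and leaves through the top.

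Let $\beta$ be small and $L$ large. Let $\chi(x)\in[0,1]$ be smooth and $L$-periodic in $x_3$, equal to $1$ on $J$, and zero outside the $\beta$-neighbourhoods of the translates of $J$. Fix four distinct points $\bar y_i\in\mathbb R^m$. Choose $v\in C_b^\infty(\mathbb R^m;\mathbb R^3)$ with values in $\mathrm{co}\{v_i\}$ and equal to $v_i$ near $\bar y_i$. Put
$$b^0(x,y)=\chi(x)v(y)+(1-\chi(x))\left(\frac{x_*'-x'}{\sqrt{1+|x_*'-x'|^2}},\,1\right),\qquad U^0(x,y)=U_*(y)-\sum_i\psi_i(y)\tilde u_i(x).$$
The $\psi_i$ are cutoffs with disjoint supports, equal to $1$ near $\bar y_i$. The functions $\tilde u_i\in C_b^\infty$ are $L$-periodic in $x_3$ and equal $u_i^0$ near $J$. The function $U_*\in U_\infty+C_c^\infty$ has identical nondegenerate wells at the $\bar y_i$. We take them so deep that, for every $U$ near $U^0$, all global minima are among the four continued minima.

For $b$ near $b^0$ and small $\theta$, every $\theta$-path has $\dot x_3\ge1/2$. Crossing a slab $\{-5-\beta\le x_3\le M_2+\beta\}$ (mod $L$) changes $x'$ by at most a constant. Between slabs, $|x'-x_*'|$ decreases at rate at least $\beta/2$ whenever it exceeds $\beta$. Choosing $L$ large after $\beta$, we obtain:

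$(*)$ After a time that is uniform over bounded sets of initial points, every $\theta$-path enters each successive copy of $J$ within $C\beta$ of the corresponding copy of $x_*$.

Fix $\beta$ so that $C\beta$ is small compared with $c_0$. Then fix a large $\rho_*$ and a corresponding $\delta$ from Proposition 2.4. Finally, let $\mathcal O$ be a small neighbourhood of $(b^0,U^0)$.

For $(b,U)\in\mathcal O$, the differences $u_i-u_j$ are $C^1$-close to those of the model on each copy of $J$. They vanish together at a unique point $z$ of that copy. We may assume that $|A(z)-A^0|\le\delta$ and that $\varrho:=\varrho(A(z))$ satisfies $\log\varrho>1.2$. By (5), a passage as in $(*)$ gives a $\delta$-orbit of $A^0$ satisfying (7), with $r\le2/\theta$, once $\theta$ is small. So Proposition 2.4 applies.

*Step 2: the phase of the spiral.* At time $\tau_0$ we have $|x-z|=O(\theta)$. Therefore $|x-z|\le C_*\theta\rho_n$ on $[\tau_n,\tau_{n+1}]$, where $C_*$ may depend on $\rho_*$, $b$ and $U$. By (6) and Proposition 2.4(b),
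$$\left|\log\frac{\rho_{n+1}}{\varrho\rho_n}\right|\le\frac C{\rho_n}+C_*\theta\rho_n .$$
The radii grow geometrically, so we can sum over $n$. Since $\rho_*$ was chosen large, there is $\lambda_0>0$ such that
$$\left|\log\frac{\rho_n}{\rho_*\varrho^n}\right|\le0.1\qquad\text{whenever }\theta\rho_n\le\lambda_0.\tag{8}$$

At the $n$-th crossing, $u_1-u_3=O(\theta)$ and $u_1-u_2=\theta\rho_n+O(\theta)$. For large $n$, also $x_3-z_3\asymp\theta\rho_n$. Fix $\lambda$ much smaller than $\lambda_0$. In the given copy of $J$, define the compact set
$$\mathcal K=\{u_1=u_3,\ \ \lambda e^{-0.2}\le u_1-u_2\le\lambda e^{0.2},\ \ c\lambda\le x_3-z_3\le C\lambda\}.$$
Put $\theta_n=\lambda\varrho^{-n}/\rho_*$ and $\theta_n'=\varrho^{-1/2}\theta_n$.

For $\theta=\theta_n$, (8) shows that the path passes within $O(\theta)$ of $\mathcal K$.

For $\theta=\theta'_n$, the path avoids a fixed neighbourhood of $\mathcal K$. Indeed, $x_3$ is increasing, so any visit would come after $\tau_0$. By the last assertion of Proposition 2.4(a), it would produce a crossing with $|\log(\theta\rho_j/\lambda)|<0.3$. But (8) bounds this quantity below by $\frac12\log\varrho-0.1>0.5$.

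Choose a continuous $\varphi\ge0$ that equals $1$ near $\mathcal K$ and has compact support in this neighbourhood. For large $n$, the passage contributes at least a fixed $c>0$ to $\int\varphi(x(t))\,dt$ if $\theta=\theta_n$. If $\theta=\theta_n'$, it stays a fixed distance from the support of $\varphi$.

*Step 3: proof of (a).* Since $s$ is positive and continuous, both sequences of temperatures are attained along sequences $\varepsilon\to0$. Fix a copy of $J$ far enough ahead for $(*)$ to apply, and take $T$ large enough that all paths pass it. By Proposition 2.1, with probability tending to one, $\int_0^T\varphi(X^\varepsilon_t)\,dt$ is at least $c/2$ along the first sequence and equals zero along the second. So the laws do not converge.

*Step 4: proof of (b).* The generator $\mathcal L$ of (1)–(2) is elliptic and satisfies
$$\mathcal L|x'|^2\le C-|x'|,\qquad\mathcal L|y|^2\le\varepsilon^{-1}(C-|y|^2).$$
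Hence $\pi^\varepsilon$ exists and is unique, and $\int(|x'|+|y|^2)\,d\pi^\varepsilon\le C$. In particular the family is tight.

Extend $\varphi$ periodically, start the process from $\pi^\varepsilon$, and apply Proposition 2.1. By stationarity,
$$\int\varphi\,d\pi^\varepsilon=\frac1{4L}\,\mathbb E\int_{T_0}^{T_0+4L}\varphi(X^\varepsilon_t)\,dt\qquad\text{for every }T_0 .$$
This time window contains a full passage through $J$. By tightness, $(*)$ applies to all passages meeting the window, with probability as close to one as we wish, if $T_0$ is large. So $\int\varphi\,d\pi^\varepsilon$ stays bounded below along the first sequence and tends to zero along the second.

*Step 5: proof of (c).* Extend the model so that it is independent of the extra coordinates and has zero drift in them. For nearby pairs, (5) shows that $\xi_i=u_i/\theta$ still gives $\delta$-orbits of $A^0$ in $J\times\mathbb R^{d-3}$.

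Let $x^\theta$ solve $\dot x=h_\theta(x)$ from $x_0$. Proposition 2.1 and Gronwall's lemma give, with probability tending to one,
$$|X^\varepsilon_T-x^\theta(T)|\le\varepsilon^{\gamma/2}e^{CT/\theta}\le e^{(CT-\gamma\Gamma/2)/\theta}.$$
Here $\Gamma>0$ because $U(x,\cdot)$ is not convex. Fix $T$ so small that the right-hand side tends to zero.

Take $x_0$ in the nonempty open set
$$\max_{i,j\le2}|u_i-u_j|<c_0(u_1-u_3),\qquad u_1-u_3<T/(2c_1).$$
By Proposition 2.4(a), $\theta\tau_0\le T/2$ and $\theta|\omega(T/\theta)|\ge cT$. The number of turns between $\tau_0$ and $T/\theta$ tends to infinity.

Count the turns from the time at which $N=N(\xi_*)$. This time depends continuously on $\theta$, and at this time $\omega$ lies within a bounded distance of the distant point $\omega(\xi_*)$. Hence $\omega(T/\theta)$ has an argument that is continuous in $\theta$ and unbounded as $\theta\to0$. Since
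$$\theta\omega(T/\theta)=(u_1-u_2,\,u_1-u_3)(x^\theta(T)),$$
the point $x^\theta(T)$ does not converge. Therefore $X^\varepsilon_T$ does not converge in law. ∎

## 3 Proof of Proposition 2.1

By (S1), $\varepsilon\le e^{-\Gamma'/\theta}$ for some $\Gamma'>\Gamma$ and all small $\varepsilon$.

Freeze $x$. Let $P^x_t$ be the semigroup with generator $\mathcal L^x=\theta\Delta_y-\langle\nabla_yU(x,\cdot),\nabla_y\rangle$. Couple two copies of this diffusion by reflection [18]. Until they meet, their distance satisfies $dr\le g(r)\,dt+\sqrt{8\theta}\,d\beta_t$, where $\beta$ is a Brownian motion.

Define $f$ by $f(0)=0$ and
$$f'(r)=\frac1{4\theta}\int_r^\infty\exp\Big(\frac1{4\theta}\int_r^vg\Big)\,dv .$$
Then $4\theta f''+gf'=-1$ and $0<f'\le C\theta^{-1}e^{\Gamma/(4\theta)}\le\varepsilon^{-1/4}$. By Itô's formula, the mean coupling time from $y,y'$ is at most $\varepsilon^{-1/4}|y-y'|$.

It follows, on integrating $y'$ against $\nu^{\theta,x}$, that
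$$\phi_x(y)=\int_0^\infty\big(P^x_t[b(x,\cdot)](y)-h_\theta(x)\big)\,dt$$
converges. The same coupling bound gives $\|D\phi_x\|_\infty\le C\varepsilon^{-1/4}$. By elliptic regularity, $\phi_x$ is a smooth solution of $\mathcal L^x\phi_x=h_\theta(x)-b(x,\cdot)$.

Drop the superscript $\varepsilon$. Let $\Delta=\varepsilon^{2/3}$ and $t_k=k\Delta$. On $[t_k,t_{k+1}]$, Itô's formula with $x=X_{t_k}$ gives
$$\begin{aligned}\int\big(b(x,Y_v)-h_\theta(x)\big)\,dv={}&\varepsilon\big(\phi_x(Y_{t_k})-\phi_x(Y_{t_{k+1}})\big)+\sqrt{2\theta\varepsilon}\int D\phi_x(Y_v)\,dW_v\\&+\int D\phi_x(Y_v)\big(\nabla_yU(x,Y_v)-\nabla_yU(X_v,Y_v)\big)\,dv .\end{aligned}$$
Since $\langle\nabla_yU,y\rangle\ge|y|^2-C$, we have $\sup_t\mathbb E|Y_t|^2\le C$. Also $\mathbb E|X_v-X_{t_k}|\le C\sqrt\Delta$ on the block.

Sum over the blocks and apply Doob's inequality to the martingale. Then replace $X_{t_k}$ by $X_v$ on the left, using the Lipschitz bounds for $b$ and $h_\theta$. This yields
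$$\mathbb E\sup_{t\le T}\Big|\int_0^t\big(b(X_v,Y_v)-h_\theta(X_v)\big)\,dv\Big|\le C\varepsilon^{-1/4}\Big(\frac\varepsilon\Delta+\sqrt\varepsilon+\sqrt\Delta\Big)+\frac{C\sqrt\Delta}\theta\le C\varepsilon^{1/12}.$$
Adding $\varepsilon^\alpha B$ proves the first assertion of (a). The rest follows from Markov's inequality and the bounds $|\dot{\bar X}-h_\theta(\bar X)|\le C\theta^{-1}|X-\bar X|$ and $\varepsilon\le e^{-\Gamma'/\theta}$.

For (b), let $x_n\to x$ and $\theta_n\to0$. Then $\nu^{\theta_n,x_n}$ concentrates on every neighbourhood of $M(x)$, so $\operatorname{dist}(h_{\theta_n}(x_n),F(x))\to0$. Along a convergent sequence of $\theta$-paths, the derivatives converge weakly in $L^2[0,T]$. Since $F$ has closed convex values, Mazur's lemma shows that the limit solves (3). ∎

## 4 Proof of Proposition 2.2

Let $\bar p$ be $p$ conditioned on $I$, and let $\eta=\xi_k-\xi_{i_0}$. Then $|p-\bar p|\le2e^\eta$. Define probability vectors on $I$ by $\tilde p_j\propto p_j/\mu_j$ and $\tilde P_j\propto P_j/\mu_j$, and set
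$$\Phi=\sum_{i\in I}\tilde P_i\log(\tilde P_i/\tilde p_i).$$
This is a nonnegative, proper, Lipschitz function of the differences $\xi_i-\xi_j$, $i,j\in I$. It vanishes only when $\bar p=P$, and its gradient is $\tilde p-\tilde P$.

Let $\tilde A=(a_{ij}\mu_j)_{i,j\in I}$. On $I$, the vector $A\bar p$ is a multiple of $\tilde A\tilde p$ with factor $\asymp1$, and $\tilde A\tilde P$ is a constant vector. So (E) gives, along any $\delta$-orbit,
$$\dot\Phi\le-c|\bar p-P|^2+C(e^\eta+\delta),\qquad\dot\eta\ge c-C(|\bar p-P|+e^\eta+\delta).\tag{9}$$
The same computation shows that $P$ is a hyperbolic sink within its face. Its remaining eigenvalue is positive. Exactly one branch of its one-dimensional unstable manifold lies in the open simplex, and this branch is $\xi^u$.

Fix a small $\beta$ and then a large $R$. For small $\delta$ and $\eta\le-R$, (9) gives $\dot\Phi\le-c$ where $\Phi\ge\beta$, and $\dot\eta\ge c$ where $\Phi\le\beta$.

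Initially $\eta=-r$ and $\Phi\le C(1+c_0r)$. If $c_0$ is small, $\Phi$ falls to at most $\beta$ before $\eta$ reaches $-r/2$. It remains at most $\beta$ while $\eta$ rises to $-R$. This level is reached at a time $\tau_1\le c_1r/2$, for a suitable $c_1$, and the rise takes time at least $cr$.

Suppose the conclusion fails along a sequence $\delta\to0$. Shift time by $\tau_1$. A subsequence converges locally uniformly on $\mathbb R$ to a solution of (4) that avoids $V$. At negative times this solution has $\Phi\le\beta$ and $\dot\eta\ge c$, so $\eta\to-\infty$ backward in time.

By (9), also $\Phi\to0$ backward in time. Otherwise $\Phi$ would exceed a fixed positive number at arbitrarily negative times, and would then be unbounded in the past. Hence $p\to P$. The solution is therefore a shift of $\xi^u$, and it meets $V$. This is a contradiction. ∎

## 5 Proof of Proposition 2.3

Write $A=A(z)$ and $D=\det A=a_{12}a_{23}a_{31}+a_{21}a_{32}a_{13}$. Direct computation gives $Aq=D\mathbf 1$. It also shows that sliding on the edge $jk$ changes $u_i-u_j$ at the rate $q_i/(a_{jk}+a_{kj})+o(1)$ near $z$.

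*Step 1: arrival through infinitely many crossings.* Near $z$, each edge can be crossed in only one direction. So all three edges are crossing, in cyclic order, say $1\to2\to3\to1$. Then $a_{21},a_{32},a_{13}>0$ and the other off-diagonal entries are negative. Hence all $q_i$ are positive.

A passage through region $j$ multiplies the gap $\max u_i-\min u_i$ by $|a_{j-1,j}|/a_{j+1,j}+o(1)$. A full turn therefore multiplies it by $\varrho(A)+o(1)$. Since the path reaches $z$ and $D\ne0$, we have $\varrho(A)<1$, that is, $D>0$. Every nearby solution spirals away from $z$ in backward time, so no solution leaves $z$.

*Step 2: arrival along an attracting edge.* Label this edge $12$. Then $a_{12},a_{21},q_3>0$.

Multiplying the columns of $A$ by positive numbers $\mu_j$ preserves the signs of $a_{ij}$, $q_i$ and $D$. It changes the replicator flow only by the map $p_j\mapsto p_j/\mu_j$, followed by normalization, and by a time change. In sign computations, and in studying (4), we may therefore assume $a_{12}=a_{21}=1$. Then $q_3=a_{31}+a_{32}-1$, and
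$$D=a_{31}a_{23}+a_{32}a_{13}=q_1+a_{23}q_3=q_2+a_{13}q_3=a_{31}q_1+a_{32}q_2.\tag{10}$$
Exchanging the labels $1$ and $2$ if necessary, assume $a_{32}>0$.

No solution can circle $z$, because the edge $12$ is attracting. So a solution leaving $z$ begins in a single region or edge. Spending a set of times of positive measure at $z$ requires $0\in\mathrm{co}\{b_i(z)\}$. Since $A$ is invertible, this means that all $q_i$ are positive. The possible continuations, with their conditions, are:

| | Continuation | Condition |
|---|---|---|
| (i) | rest at $z$ | $q_1,q_2>0$ |
| (ii) | region $3$ | $a_{13},a_{23}<0$ |
| (iii) | attracting edge $13$ | $a_{13},a_{31}>0$, $q_2<0$ |
| (iv) | attracting edge $23$ | $a_{23}>0$, $q_1<0$ |
| (v) | repelling edge $13$ | $a_{13},a_{31}<0$, $q_2>0$ |

Suppose that (v) fails. We show that at most one of (i)–(iv) holds. Only two pairs are not excluded directly by their signs.

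- If (iii) and (iv) hold, the first expression in (10) is positive and the last is negative.
- If (i) and (ii) hold, then $a_{31}>0$ because (v) fails. The first expression is then negative and the last is positive.

Solutions of (3) exist, so exactly one of (i)–(iv) holds, and the continuation is unique. In case (i), either $a_{13}>0$ or $a_{31}>0$, and (10) gives $D>0$. This proves the rule when (v) fails.

*Step 3: the orbit $\xi^u$ in case (v).* Now $a_{32}>1$. From $q_2=a_{13}(1-a_{31})+a_{23}a_{31}>0$ we get $a_{23}<0$. From $a_{31}q_1=(1-a_{32})q_2+a_{13}q_3<0$ we get $q_1>0$. So (i), (ii) and (v) all hold, and (3) does not determine the continuation.

Let $e_i$ be the vertices of the simplex. Let $P$ and $Q$ be the rest points inside its sides $12$ and $13$, and let $\hat q=q/\sum q_i$ be the interior rest point. Condition (E) holds at $P$. We claim that $p(\xi^u(\tau))$ tends to $e_3$ if $D<0$, and to $\hat q$ if $D>0$.

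The linear function $\ell(p)=p_1-p_2-(a_{13}/a_{31})p_3$ vanishes at $P$ and $Q$. Along replicator orbits,
$$\dot\ell=\frac D{|a_{31}|}\,p_2p_3-\langle p,Ap\rangle\,\ell.\tag{11}$$
Since $\langle P,AP\rangle>0$, integrating from $-\infty$ shows that $D\ell>0$ along all of $\xi^u$. Since $\langle Q,AQ\rangle<0$, the quantity $D\ell$ is strictly increasing near $Q$ on interior orbits with $D\ell\ge0$. Hence no interior orbit contained in $\{D\ell\ge0\}$ converges to $Q$.

Let $D<0$. Then
$$\frac d{d\tau}\log\frac{p_3}{p_1}=a_{31}\ell+q_3p_2 .$$
On $\{\ell\le0\}$ the right-hand side is nonnegative and vanishes only at $Q$. If its time integral were finite, uniform continuity would force $p\to Q$. So the integral diverges and $p_1\to0$. Consequently
$$\frac d{d\tau}\log\frac{p_3}{p_2}=(a_{31}-1)p_1+a_{32}p_2-a_{23}p_3$$
is eventually bounded below by a positive constant, and $p\to e_3$.

Let $D>0$. The $\omega$-limit set $\Omega$ of the orbit lies in the triangle $\{\ell\ge0\}$. The vertices $e_1,P,Q$ of this triangle are hyperbolic saddles. The orbit converges to none of them: $Q$ was excluded above, and the stable manifolds of $e_1$ and $P$ lie in the boundary of the simplex.

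We use the Butler–McGehee lemma [19]. It states that if a compact $\omega$-limit set properly contains a hyperbolic rest point, then it contains another point of that rest point's stable manifold. By the consequence of (11) noted above, $Q\notin\Omega$. The stable manifold of $e_1$ is the segment coming from $Q$, so $e_1\notin\Omega$. Within the triangle, the stable manifold of $P$ is the segment coming from $e_1$, so $P\notin\Omega$.

By the Poincaré–Bendixson theorem, $\Omega$ contains $\hat q$ or is a limit cycle. Replicator equations with three strategies have no limit cycles [15]. The Jacobian at $\hat q$ has trace $-D/\sum q_i<0$ and determinant $\hat q_1\hat q_2\hat q_3\sum q_i>0$. Thus $\hat q$ is a hyperbolic sink, and the claim follows.

*Step 4: the $\theta$-paths in case (v).* If $D>0$, let $V$ be a small Lyapunov ellipse about the sink of (4). While $\xi\in V$ we have $|x-z|=O(\theta)$, so the error in (6) is $O(\theta)$. For small $\theta$, a path that enters $V$ therefore remains there forever.

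If $D<0$, let $V$ be a bounded open set that meets $\xi^u$ and lies in $\{\xi_3-\xi_1>R,\ \xi_3-\xi_2>R\}$, with $R$ large. After entering $V$, both differences increase at a rate bounded below, as long as $x$ stays in a fixed neighbourhood of $z$.

Let $t_1$ be the arrival time of the limit path. Start the rescaled paths at $t_1-t$, where $t>0$ is small. The limit slides on the edge $12$, so (7) holds for small $\theta$, with $r\asymp t/\theta$. On $[0,c_1r]$ the error in (6) is $O(t+\theta)$. By Proposition 2.2, the paths enter $V$ at a time $t_1+O(t)$.

Let $\theta\to0$ and then $t\to0$. If $D>0$, the limit stays at $z$. If $D<0$, it leaves immediately through region $3$. ∎

## 6 Proof of Proposition 2.4

*Step 1: entrance.* We have $A^0(49,15,480,0)^\top=(30,30,30,670)^\top$. With $\mu=(61,60,30)$, we have $a^0_{ij}\mu_j+a^0_{ji}\mu_i=30$ for all distinct $i,j\in\{0,1,2\}$. The associated quadratic form equals $-15|v|^2$ on vectors $v$ with zero sum. So (E) holds, with $P\propto(49,15,480,0)$.

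*Step 2: $|\omega|\to\infty$ along $\xi^u$.* Since $\dot N\ge1/2$ and $p_0\le e^{-N/6}$, the weight $p_0$ is integrable in forward time. Let $\bar p$ now denote $p$ conditioned on $\{1,2,3\}$, and put
$$\Psi=-\frac13\sum_{i=1}^3\log(3\bar p_i).$$
This is a nonnegative proper function of $\omega$. Because $a^0_{ij}+a^0_{ji}=-1$ for distinct $i,j\in\{1,2,3\}$,
$$\dot\Psi=\tfrac12\big|\bar p-\tfrac13\mathbf 1\big|^2+O(p_0).$$
Hence either $\Psi\to\infty$ or $p\to P':=(0,1,1,1)/3$.

The rest point $P'$ is a hyperbolic source within its face, and its transverse eigenvalue is $-32/3$. So exactly one interior orbit converges to it. Substitution shows that this orbit is
$$p=\tfrac13(1-\sigma,\sigma,1,1),\qquad\dot\sigma=\tfrac{32}3\sigma(1-\sigma).$$
It comes from $(1,0,1,1)/3\ne P$, so it is not $\xi^u$. Therefore $|\omega|\to\infty$ along $\xi^u$.

*Step 3: one sector.* Consider a $\delta$-orbit with $N$ large and $\delta$ small. Read the indices $1,2,3$ cyclically, and put
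$$\eta_-=\xi_j-\xi_{j-1},\qquad\eta_+=\xi_j-\xi_{j+1}.$$
Sector $j$ is the set $\{\eta_-,\eta_+\ge0\}$. We have
$$\dot\eta_-=2p_{j-1}+3p_j+O(p_{j+1}+p_0+\delta),\qquad\dot\eta_+=-2p_j-3p_{j+1}+O(p_{j-1}+p_0+\delta).$$
So, for a large constant $R$,
$$\dot\eta_-\ge1\ \text{ where }\eta_+\ge R,\qquad\dot\eta_+\le-1\ \text{ where }\eta_-\ge R.\tag{12}$$
It follows that, far from $\omega=0$, the orbit passes through the sectors in cyclic order.

Suppose it enters sector $j$ with $\eta_-=0$ and $\eta_+=\rho$, where $\rho$ is large. Within time $R$, $\eta_-$ reaches $R$. Then $\eta_-$ increases and $\eta_+$ decreases, each at rate at least $1$, until $\eta_+=R$. At that moment $\eta_-\ge c\rho$. Within a further time $R$, the orbit enters sector $j+1$.

The passage takes a time $S\asymp\rho$, and $|\omega|\asymp\rho$ throughout. Since $p_{j\pm1}\le e^{-\eta_\pm}$ and $p_0\le e^{-N/6}$, the integral of $1-p_j$ over the passage is bounded by a constant.

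Suppose the orbit is also a $\delta'$-orbit of $A$, and let $\rho'$ be the final value of $\eta_-$. Integrating the equations for $\eta_\pm$ gives
$$\rho=a_{j+1,j}S+O(1+\delta'\rho),\qquad\rho'=|a_{j-1,j}|S+O(1+\delta'\rho).\tag{13}$$
The number $\rho'$ is the initial value of $\eta_+$ in the next sector.

*Step 4: conclusion.* By Steps 2 and 3, $\xi^u$ crosses $H$ transversally at points $\xi_*$ where both the radius and $N$ are arbitrarily large. Apply Proposition 2.2 to a small neighbourhood of a point of $\xi^u$ just before $\xi_*$. Continuous dependence gives the time $\tau_0$, after doubling $c_1$.

Three applications of (13) prove (b). Taking $A=A^0$ and $\delta'=\delta$, we see that each sector multiplies $\rho$ by a factor close to $3/2$. Hence $3\le\rho_{n+1}/\rho_n\le4$, and the duration of each turn is comparable to its radius. Together with (12), this proves (a). ∎

## Appendix A. Genericity

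By the multijet transversality theorem [13], the following holds for a residual set of $U$. For every $k$, zero is a regular value of
$$(x,y_1,\dots,y_k)\mapsto\Big(\big(\nabla_yU(x,y_i)\big)_{i\le k},\ \big(U(x,y_i)-U(x,y_1)\big)_{2\le i\le k}\Big)$$
on the set where the $y_i$ are distinct. At a zero, the last $k-1$ components have differentials $\nabla_xU(x,y_i)-\nabla_xU(x,y_1)$. This gives (G1).

Condition (G2) follows from the classification of singularities in generic families [1]. With at most two parameters, the only degenerate critical points are versally unfolded folds and cusps. A fold is not a minimum. A cusp has codimension two, so generically it does not tie with another critical point. These arguments apply in $U_\infty+C_b^\infty$, since they use only compactly supported perturbations and the minima stay in a bounded set.

**Lemma A.1.** *Let $d=2$ and assume (G1) and (G2). For a residual set of $b$:*

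*(a) The special points form a closed discrete set. At a tangency point, only one of $a_{ij},a_{ji}$ vanishes. At triple points, the nondegeneracy conditions of Proposition 2.3 hold.*

*(b) Near an end point, all edge points are crossing, a solution meets the closure of the edge at most once, and solutions are unique in both time directions.*

*(c) No transit arc joins two special points, whether distinct or not.*

*Proof.* The fields $b_i$ can be perturbed independently. By Sard's theorem, generically each zero of $a_{ij}$ along an edge is simple, with $a_{ji}\ne0$ and $b_j\ne0$ there. The tangency is then quadratic.

At a triple point, (G1) lets us vary the six off-diagonal entries of $A$ independently. At an end point, we require the $x_2$-component of $b$ at the minimum to be nonzero, in the coordinates of (G2). Altogether these are countably many open dense conditions.

Near an end point, the edge is $\{x_2=0,\ x_1<0\}$ and $\dot x_2$ has a fixed sign. This gives the first two claims of (b), and completes the proof of (a). For uniqueness, use $x_2$ as time. Then $dx_1/dx_2=G(x,y_1(x))$, where $G$ is smooth and $y_1(x)$ minimizes $y_1^4+x_1y_1^2+x_2y_1$. For $x_2\ne0$, implicit differentiation gives
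$$\Big|\frac{\partial y_1}{\partial x_1}\Big|=\frac{2y_1^2}{8|y_1|^3+|x_2|}\le|x_2|^{-1/3}.$$
This bound is integrable in $x_2$, so Gronwall's lemma proves uniqueness in both directions.

For (c), suppose that $b$ satisfies the preceding conditions and has a transit arc from a special point $z$ to a special point $z'$. Record which smooth fields the arc follows at its two ends. By two-sided uniqueness, its interior has no self-intersections. Choose a short transversal $\Sigma$ at an interior point lying in a region.

For $\tilde b$ near $b$, the points $z$ and $z'$ continue uniquely and continuously. So do the initial and final pieces of the arc, since their contacts with the edges are transversal or quadratic. Continue these pieces forward and backward to $\Sigma$. They meet it at points $\sigma_+(\tilde b)$ and $\sigma_-(\tilde b)$, which are continuous in $\tilde b$ by uniqueness. Every nearby connection with the same end fields satisfies $\sigma_+=\sigma_-$.

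The set $\{\sigma_+=\sigma_-\}$ is relatively closed. It has empty interior, because a small transverse bump in the drift just before $\Sigma$ moves $\sigma_+$ and leaves $\sigma_-$ fixed.

This construction depends only on the restriction of $b$ to a compact set. Give the drifts the compact-open $C^\infty$ topology. The pairs consisting of a drift and a connection then lie in a second countable space. So countably many of these nowhere dense sets contain all the drifts under consideration that have a connection. ∎
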